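\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3.1cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\clE}{\mathcal{E}}
\newcommand{\clG}{\mathcal{G}}
\newcommand{\clH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\lb}{\lambda}
\newcommand{\tg}{\tilde{\gamma}}
\DeclareMathOperator{\Sp}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Frac}{Frac}


\begin{document}

\title[Effective models of $\Z/p^2\Z$-covers]{A direct computation of the effective model of a $\Z/p^2\Z$-cover in unequal characteristic}
\author{Claude}
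\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a discrete valuation ring of unequal characteristic with fraction field $K$, containing a primitive $p^2$-th root of unity. Let $Y$ be the normalization of a normal affine $R$-scheme $X$ in a $\Z/p^2\Z$-torsor over $X_K$, and suppose that the special fiber of $Y$ is integral. Tossici expressed the effective model of the action on $Y$ in terms of invariants of the torsor, using the classification of the models of $\Z/p^2\Z$. We prove his theorem without any classification, by a short computation at the generic point of the special fiber. The proof also covers $p=2$ and removes the auxiliary hypotheses on $X$. An example shows that two of the invariants must be defined through the different.
\end{abstract}

\keywords{finite group schemes, effective models, torsors, unequal characteristic}
\maketitle
\tableofcontents

\section*{Introduction}

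\textsc{Notation and conventions.} We fix a discrete valuation ring $R$ with uniformizer $\pi$ and valuation $v$. Its fraction field $K$ has characteristic $0$ and its residue field $k$ has characteristic $p>0$. We assume that $R$ contains a primitive $p^2$-th root of unity $\zeta_2$, and we put
\[
\zeta_1=\zeta_2^p,\qquad e=v(\zeta_1-1)=\frac{v(p)}{p-1},\qquad E_p(V)=\sum_{i=0}^{p-1}\frac{V^i}{i!}.
\]
The group $G=\Z/p^2\Z$ has a fixed generator $\sigma$, and $G_K$ is identified with $\mu_{p^2,K}$ by $\sigma\mapsto\zeta_2$. Unadorned tensor products are over $R$.

\bigskip

Let $X$ be a normal affine flat $R$-scheme, let $Y_K\to X_K$ be a connected $G$-torsor, and let $Y$ be the normalization of $X$ in $Y_K$. The group $G$ acts on $Y$, but it may well act trivially on $Y_k$. Romagny \cite{Ro1,Ro2} introduced the \emph{effective model} to remedy this: it is the finite flat model of $G_K$ which acts faithfully on $Y$.

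\textsc{Question:} \textsl{How can the effective model be read off from the torsor?}

For the degeneration of torsors of degree $p$ see \cite{He,Sa}. In degree $p^2$ the question was answered by Tossici \cite[Theorem 6.2.1]{T1}. He attaches to the torsor a \emph{degeneration type} $(j,\gamma_1,\gamma_2,\kappa)$ and an element $\alpha_\kappa\in\pi R$, and he works with certain explicit group schemes $\clE^{(\mu,\lb;F,1)}$. All of these are defined below. We prove the following form of his result.

\begin{thmintro}[Theorem \ref{thm:main}]
Suppose that $Y_k$ is integral. Then the effective model of the action of $G$ on $Y$ is
\[
\clE^{(\pi^\kappa,\pi^{\gamma_2};E_p(\alpha_\kappa S),1)}.
\]
If $\alpha_\kappa\not\equiv0\bmod\pi^{\gamma_2}$, then $v(\alpha_\kappa)=\kappa-\gamma_1+j$. If $\alpha_\kappa\equiv0\bmod\pi^{\gamma_2}$, then $\kappa-\gamma_1+j=\gamma_2$.
\end{thmintro}

In \cite{T1} it is also assumed that $p>2$, that $X$ is essentially semireflexive, that $\pi$ lies in the Jacobson radical of $\OO(X)$, and that $\Pic(X_K)$ has no $p^2$-torsion. We need none of this.

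The proof in \cite{T1}, which is the only one we know of, first extends the two intermediate torsors of degree $p$ over $X$ and over its intermediate cover. It then selects a candidate from the classification of all models of $(\Z/p^2\Z)_K$ obtained in \cite{T2}, using also the description of the maps between these models and the Sekiguchi--Suwa equations of the constant group. Finally it reduces faithfulness to the special fiber, by a representability theorem for kernels, and goes through the possible subgroups of that fiber. We replace these steps as follows.
\begin{itemize}
\item We work at the generic point of $Y_k$. There the invariants $j,\gamma_1,\gamma_2$ measure the distance from a Kummer generator to a subring, and the theory in degree $p$ reduces to Nakayama's lemma.
\item To write the candidate down, one needs $\gamma_2\le\kappa\le e$. We obtain the first inequality from a norm and the second from a truncated logarithm. The classification is then unnecessary.
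\item One exact formula, \eqref{eq:U}, gives both the action and its faithfulness over every $R$-algebra. No kernel has to be represented and no subgroup has to be listed.
\end{itemize}
The norm argument gives $\gamma_2\le\gamma_1$. So the case $\gamma_1<\gamma_2$, left open in \cite[Remark 6.2.10]{T1}, does not occur. Sharper inequalities between the two steps of a cyclic extension of degree $p^2$ are due to Hyodo \cite{Hy}.

One point in the statement needs care. In \cite[\S6.1]{T1} the integers $\gamma_1,\gamma_2$ are described in two ways: by a filtration of $H^1(-,\mu_p)$, and by the differents at the generic point of the special fiber. We use the differents. The two descriptions agree exactly when the equations of $Y$ from which $\kappa$ is defined in \cite{T1} are valid, and then all our invariants coincide with those of \cite{T1} (Proposition \ref{prop:compare}). They do not always agree, and the theorem can then fail if it is read with the filtration (Example \ref{ex:counter}). With the differents it holds without exception. Our references to \cite{T1} are to the arXiv version, the only one we have consulted.

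Several ingredients are borrowed. From \cite{T1} we take the invariants, the use of Taylor's formula and of $p$-th powers (Lemma 6.2.4 there), and the idea that faithfulness reflects the minimality of $\kappa$. Group schemes built from truncated exponentials appear in \cite{Gr,SS,T2}, and the truncated logarithm of $\zeta_2$ appears in \cite{GM,SS}. Working at the generic point of the special fiber is a familiar device; compare \cite{Ab}. No result of these papers is used in our proofs.

In \S\ref{sec:eff} we recall effective models, and in \S\ref{sec:models} we construct the group schemes. The theorem is proved in \S\ref{sec:main}. The last section plays no part in that proof. It compares the two definitions of the invariants, recovers the torsor criterion of \cite{T1}, and gives the example.

\section{Effective models}\label{sec:eff}

Let $G$ act on a flat affine $R$-scheme $Y$.

\begin{defn}[Romagny]
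An \emph{effective model} of the action is a finite flat $R$-group scheme $\clG$ acting on $Y$, together with a homomorphism $G\to\clG$ which is compatible with the actions and is an isomorphism over $K$. The action of $\clG$ is required to be \emph{faithful}: for every $R$-algebra $R'$, only the identity of $\clG(R')$ acts trivially on $Y_{R'}$.
\end{defn}

An effective model is unique \cite{Ro1}, for the following reason. Given two of them, let $\clH\subseteq\clG_1\times\clG_2$ be the schematic closure of the diagonal $G_K$. The two actions of $\clH$ on $Y$ agree, by flatness. By faithfulness, each projection $\clH\to\clG_i$ is a monomorphism. Being finite, it is a closed immersion. It is an isomorphism over $K$, hence an isomorphism.

\section{Some models of $(\Z/p^2\Z)_K$}\label{sec:models}

Let $n\in\{1,2\}$ and $v(\lb)\le v(\zeta_n-1)$. The monic polynomial
\[
P_{\lb,n}(S)=\frac{(1+\lb S)^{p^n}-1}{\lb^{p^n}}=\prod_{i=0}^{p^n-1}\Big(S-\frac{\zeta_n^i-1}{\lb}\Big)
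\]
has coefficients in $R$. It defines the group scheme $G_{\lb,n}=\Sp R[S]/(P_{\lb,n})$, whose law makes $1+\lb S$ a character. Since $a^p-b^p=\prod_i(a-\zeta_1^ib)$, in any $R$-algebra we have
\begin{equation}\label{eq:power}
a\equiv b\bmod\lb\quad\Longrightarrow\quad a^p\equiv b^p\bmod\lb^p\qquad\text{if }v(\lb)\le e.
\end{equation}

Let $\Lambda=K[s]/(s^{p^2}-1)$ be the Hopf algebra of $G_K$, so that $s(\sigma)=\zeta_2$. Take $\mu,\lb,\alpha\in R$ with $v(\lb)\le v(\mu)\le e$. Put $F(S)=E_p(\alpha S)$ and, inside $\Lambda$,
\begin{equation}\label{eq:C}
S_1=\frac{s^p-1}{\mu},\qquad S_2=\frac{s-F(S_1)}{\lb},\qquad C_1=R[S_1],\qquad C=R[S_1,S_2].
\end{equation}
Thus $C_1$ is the algebra of $G_{\mu,1}$, and $C$ depends on $\alpha$ only modulo $\lb$.

\begin{lem}\label{lem:hopf}
Suppose that
\begin{equation}\label{eq:cond}
\alpha^p\equiv0\bmod\lb\qquad\text{and}\qquad F(S_1)^p\equiv1+\mu S_1\bmod\lb^pC_1 .
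\end{equation}
Then $C$ is a Hopf algebra over $R$ with basis $(S_1^aS_2^b)_{0\le a,b<p}$ and with $C_K=\Lambda$. It is presented by the relations
\[
P_{\mu,1}(S_1)=0,\qquad \frac{(F(S_1)+\lb S_2)^p-(1+\mu S_1)}{\lb^p}=0 .
\]
The identity of $G_K$ extends to a homomorphism $G\to\Sp C$.
\end{lem}

\begin{proof}
By \eqref{eq:cond} and $v(\lb)\le e$, the second relation is a monic equation of degree $p$ for $S_2$ over $C_1$. So the $p^2$ monomials span $C$. They also span $\Lambda$ over $K$, so they are independent. This gives the basis and the presentation.

The counit kills $S_1$ and $S_2$, and $\Delta(S_1)=S_1\otimes1+1\otimes S_1+\mu S_1\otimes S_1$. Since $\lb$ divides $\mu$, modulo $\lb(C\otimes C)$ we have
\[
s\otimes s-F(\Delta(S_1))\equiv F(S_1)\otimes F(S_1)-F(S_1\otimes1+1\otimes S_1).
\]
The right side is divisible by $\alpha^p$, because $E_p(V)E_p(V')-E_p(V+V')$ has no term of degree less than $p$. Hence $\Delta(S_2)\in C\otimes C$. The inverse of $G_K$ is multiplication by $p^2-1$, so the antipode preserves $C$ too. Finally $C$ is integral over $R$, so its elements are $R$-valued functions on $G$.
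\end{proof}

When \eqref{eq:cond} holds we write $\clE^{(\mu,\lb;F,1)}=\Sp C$. This is the group scheme so denoted in \cite[\S2.2]{T1}: the equations are the same up to the unit $1+\mu S_1$, and in both cases $1+\mu S_1$ and $F(S_1)+\lb S_2$ are characters. The schematic closure of $\langle\sigma^p\rangle$ in it is the subgroup $\{S_1=0\}\simeq G_{\lb,1}$.

\section{The effective model of a $\Z/p^2\Z$-cover}\label{sec:main}

\subsection{Setup and degeneration types}\label{sec:setup}

Let $X=\Sp A$ be a normal integral noetherian scheme, flat over $R$. Let $Y_K\to X_K$ be a connected $G$-torsor and let $Y=\Sp B$ be the normalization of $X$ in $Y_K$. Then $B$ is a normal domain, finite over $A$. We assume that $Y_k$ is integral, that is, $\pi B$ is a prime ideal. Let $B_1\subseteq B$ be the ring of invariants of $\sigma^p$.

We have $\pi B\cap A=\pi A$ and $\pi B\cap B_1=\pi B_1$, so $\pi$ is a prime element of all three rings. Their localizations at $(\pi)$,
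\[
\OO_0\subset\OO_1\subset\OO_2,
\]
are discrete valuation rings with the same uniformizer $\pi$. We write $v$ for their valuation too. It does not matter in which of these rings a congruence modulo a power of $\pi$ is read. Since $\pi$ is prime,
\begin{equation}\label{eq:intersect}
A=A_K\cap\OO_0,\qquad B_1=(B_1)_K\cap\OO_1,\qquad B=B_K\cap\OO_2 .
\end{equation}
The ring $B\otimes_A\OO_0$ is finite over $\OO_0$, and modulo $\pi$ it is a domain, hence a field. So it is local and equals $\OO_2$. The same argument applies to $B_1$. Thus $\OO_i$ is free of rank $p$ over $\OO_{i-1}$, and the residue field extension has degree $p$.

By Kummer theory there is a nonzero $z\in\Frac(B)$ with $\sigma z=\zeta_2z$. Dividing by a power of $\pi$, we take $z\in\OO_2^*$; it is then unique up to $\OO_0^*$. Define
\[
\gamma_1=\max_{a\in\OO_0}v(z^p-a),\qquad \gamma_2=\max_{a\in\OO_1}v(z-a),\qquad j=\max_{a\in\OO_0}v(z-a).
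\]

\begin{lem}\label{lem:basis}
We have $\gamma_1,\gamma_2\le e$ and $j\le v(\zeta_2-1)$. There are $g\in\OO_0^*$, $H\in\OO_1^*$, $T\in\OO_1$ and $U\in\OO_2$ such that
\begin{equation}\label{eq:gen}
z^p=g(1+\pi^{\gamma_1}T),\qquad z=H+\pi^{\gamma_2}U .
\end{equation}
For any such choice, $(T^a)_{0\le a<p}$ is a basis of $\OO_1$ over $\OO_0$ and $(U^b)_{0\le b<p}$ is a basis of $\OO_2$ over $\OO_1$. The different of $\OO_i/\OO_{i-1}$ has valuation $v(p)-(p-1)\gamma_i$.
\end{lem}

\begin{proof}
If $\tau\in G$ fixes $a$, then $v(y-a)\le v(\tau y-y)$ for every $y\in\OO_2$. This gives the three bounds. An element $a$ attaining one of the maxima is a unit if that maximum is positive, and otherwise we can take $a=1$. This gives \eqref{eq:gen}.

If $U\equiv b\bmod\pi$ with $b\in\OO_1$, then $H+\pi^{\gamma_2}b$ contradicts the maximality of $\gamma_2$. So the residue of $U$ generates the residue field extension, which has prime degree. Nakayama's lemma now gives the basis. The different is generated by $\prod_{i=1}^{p-1}(U-\sigma^{pi}U)$, and each factor has valuation $e-\gamma_2$. The argument for $T$ is the same.
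\end{proof}

Fix a choice of \eqref{eq:gen}. Each $h\in\OO_1$ is uniquely a polynomial $h(T)$ of degree less than $p$ over $\OO_0$. Let $Dh$ be its formal derivative. The operator $D$ on $\OO_1$ is $\OO_0$-linear, $D^p=0$, and Taylor's formula reads
\begin{equation}\label{eq:taylor}
h(T+u)=\sum_{i=0}^{p-1}\frac{u^i}{i!}D^ih
\end{equation}
for $u$ in any $\OO_1$-algebra.

\begin{defn}[after {\cite[\S6.1]{T1}}]
The \emph{effective threshold} $\kappa$ is the least $m\ge\gamma_1$ for which the congruence
\begin{equation*}
aH\equiv\pi^{m-\gamma_1}DH\bmod\pi^{\gamma_2}\tag*{$(\triangle)_m$}
\end{equation*}
has a solution $a\in\pi R$. We denote by $\alpha_\kappa$ a solution of $(\triangle)_\kappa$, and we call $(j,\gamma_1,\gamma_2,\kappa)$ the \emph{degeneration type}.
\end{defn}

The minimum exists, since $a=0$ solves $(\triangle)_{\gamma_1+\gamma_2}$. As $H$ is a unit, $\alpha_\kappa$ is unique modulo $\pi^{\gamma_2}$.

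\subsection{The main theorem}

\begin{thm}\label{thm:main}
In the situation of \S\ref{sec:setup}, for any prime $p$ and any choice of \eqref{eq:gen}, we have $\gamma_2\le\gamma_1\le\kappa\le e$. The group scheme
\[
\clG=\clE^{(\pi^\kappa,\pi^{\gamma_2};E_p(\alpha_\kappa S),1)}
\]
is defined, and it is the effective model of the action of $G$ on $Y$. Moreover
\begin{equation}\label{eq:val}
\min\{v(\alpha_\kappa),\gamma_2\}=\kappa-\gamma_1+j .
\end{equation}
\end{thm}

The four lemmas below prove, in turn, the inequalities, formula \eqref{eq:val}, the existence of the action, and its faithfulness.

\begin{lem}\label{lem:ineq}
We have $\gamma_2\le\gamma_1$ and $\kappa\le e$.
\end{lem}

\begin{proof}
Since $H\equiv z\bmod\pi^{\gamma_2}$, we have
\begin{equation}\label{eq:eigen}
\sigma H\equiv\zeta_2H\bmod\pi^{\gamma_2}.
\end{equation}
So the norm $\prod_{i=0}^{p-1}\sigma^iH$, which lies in $\OO_0$, is congruent to $\zeta_2^{p(p-1)/2}z^p$ modulo $\pi^{\gamma_2}$. By the definition of $\gamma_1$, this gives $\gamma_2\le\gamma_1$.

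Put $c=(\zeta_1-1)/\pi^{\gamma_1}\in R$. Then $\sigma T=\zeta_1T+c\equiv T+c\bmod\pi^{\gamma_2}$. By \eqref{eq:taylor}, $\sigma$ acts on $\OO_1/\pi^{\gamma_2}\OO_1$ as $E_p(cD)$. The identity $\log\exp V=V$, truncated modulo $V^p$, has coefficients in $\Z_{(p)}$. As $D^p=0$, it gives
\[
cD\equiv\sum_{i=1}^{p-1}\frac{(-1)^{i-1}}{i}(\sigma-1)^i\bmod\pi^{\gamma_2}.
\]
Apply this to $H$. By \eqref{eq:eigen} we get $cDH\equiv\eta H$, where $\eta=\sum_{i=1}^{p-1}(-1)^{i-1}(\zeta_2-1)^i/i\in\pi R$. Since $v(c)=e-\gamma_1$, the congruence $(\triangle)_e$ has a solution in $\pi R$.
\end{proof}

Let $w$ be the largest integer in $[0,\gamma_2]$ such that
\begin{equation}\label{eq:beta}
DH\equiv\beta H\bmod\pi^w
\end{equation}
for some $\beta\in R$. Fix such a $\beta$, taking $\beta=0$ if $w=0$. Iterating \eqref{eq:beta} gives $D^iH\equiv\beta^iH\bmod\pi^w$. For $i=p$ this says that $\beta^p\equiv0\bmod\pi^w$. In particular $\beta\in\pi R$.

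\begin{lem}\label{lem:kappa}
We have $\kappa=\gamma_1+\gamma_2-w$ and $\alpha_\kappa\equiv\pi^{\kappa-\gamma_1}\beta\bmod\pi^{\gamma_2}$. Formula \eqref{eq:val} holds.
\end{lem}

\begin{proof}
Let $0\le d\le\gamma_2$. Since $H$ is a unit, the solutions in $R$ of $(\triangle)_{\gamma_1+d}$ are the elements $\pi^db$ with $DH\equiv bH\bmod\pi^{\gamma_2-d}$. This proves the first two assertions.

Write $H=\sum_{i<p}a_iT^i$ with $a_i\in\OO_0$. The valuation of an element of $\OO_2$ is the least valuation of its coordinates in the basis $(T^aU^b)$. Hence \eqref{eq:gen} gives
\begin{equation}\label{eq:j}
j=v(z-a_0)=\min\{v(a_1),\dots,v(a_{p-1}),\gamma_2\}=\min\{v(DH),\gamma_2\}.
\end{equation}
In particular $DH\equiv0\cdot H\bmod\pi^j$, so $j\le w$. By \eqref{eq:beta}, $\min\{v(\beta),w\}=\min\{v(DH),w\}=j$. Adding $\kappa-\gamma_1$ gives \eqref{eq:val}.
\end{proof}

From now on we put
\[
\theta=\pi^{\kappa-\gamma_1},\qquad\mu=\pi^\kappa,\qquad\lb=\pi^{\gamma_2}=\theta\pi^w,\qquad\alpha=\theta\beta,\qquad x=1+\pi^{\gamma_1}T=z^p/g .
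\]
By Lemma \ref{lem:ineq} we have $v(\lb)\le v(\mu)\le e$, so we can use the notation \eqref{eq:C}. Also $x\equiv1\bmod\pi^w$, because $w\le\gamma_2\le\gamma_1$. Therefore
\[
W_i=\frac{x^iD^iH-\beta^iH}{\pi^w}\in\OO_1\qquad(1\le i<p).
\]
Let $\varrho\colon\Frac(B)\to\Lambda\otimes_K\Frac(B)$ be the coaction of $G_K$. It is a homomorphism of $\OO_0$-algebras, and $\varrho(z)=sz$.

\begin{lem}\label{lem:action}
The conditions \eqref{eq:cond} hold, and $\varrho(B)\subseteq C\otimes B$. Thus $\clG=\Sp C$ is defined and acts on $Y$, compatibly with $G$.
\end{lem}

\begin{proof}
From $\varrho(x)=s^px=(1+\mu S_1)x$ we get
\begin{equation}\label{eq:T}
\varrho(T)=T+\theta S_1x .
\end{equation}
So $\varrho(\OO_1)\subseteq C_1\otimes\OO_1$. Apply \eqref{eq:taylor} with $u=\theta S_1x$ and substitute $x^iD^iH=\beta^iH+\pi^wW_i$. We obtain
\begin{equation}\label{eq:H}
\varrho(H)=F(S_1)H+\lb S_1Q,\qquad\text{where } Q=\sum_{i=1}^{p-1}\frac{(\theta S_1)^{i-1}}{i!}W_i\in C_1\otimes\OO_1 .
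\end{equation}
By \eqref{eq:power} we have $z^p\equiv H^p$ and $\varrho(H)^p\equiv F(S_1)^pH^p$ modulo $\lb^p$. Hence
\[
(1+\mu S_1)z^p=\varrho(z^p)\equiv\varrho(H)^p\equiv F(S_1)^pz^p\bmod\lb^p(C_1\otimes\OO_1).
\]
Since $z^p$ is a unit and $\OO_1$ is faithfully flat over $R$, this is the second condition in \eqref{eq:cond}. The first holds because $\theta\pi^w$ divides $\theta^p\beta^p$.

Now subtract \eqref{eq:H} from $\varrho(z)=(F(S_1)+\lb S_2)z$ and divide by $\lb$:
\begin{equation}\label{eq:U}
\varrho(U)=F(S_1)U+S_2z-S_1Q .
\end{equation}
As $\OO_2=\OO_0[T,U]$, it follows that $\varrho(\OO_2)\subseteq C\otimes\OO_2$. We also have $\varrho(B_K)\subseteq C\otimes B_K$. Since $C$ is free over $R$, \eqref{eq:intersect} gives $\varrho(B)\subseteq C\otimes B$. The axioms of an action and the compatibility with $G$ hold because they hold over $K$.
\end{proof}

\begin{lem}\label{lem:faithful}
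The action of $\clG$ on $Y$ is faithful.
\end{lem}

\begin{proof}
Let $(s_1,s_2)\in\clG(R')$ act trivially on $R'\otimes B$. Then it acts trivially on the localization $R'\otimes\OO_2$. We must show that $s_1=s_2=0$.

The element $x$ is a unit and $\OO_2$ is faithfully flat over $R$, so \eqref{eq:T} gives $\theta s_1=0$. Therefore $F(s_1)=1$ and $Q$ specializes to $W_1$. Now \eqref{eq:U} becomes
\begin{equation}\label{eq:rel}
s_2\otimes z=s_1\otimes W_1\qquad\text{in }R'\otimes\OO_2 .
\end{equation}
If $\theta=1$, then $s_1=0$, and so $s_2=0$.

Otherwise $w<\gamma_2\le\gamma_1$. We claim that the residues of $z$ and $W_1$ are linearly independent over $k$. If not, $W_1\equiv bz\equiv bH\bmod\pi$ for some $b\in R$. Then
\[
DH\equiv xDH=\beta H+\pi^wW_1\equiv(\beta+\pi^wb)H\bmod\pi^{w+1},
\]
which contradicts the maximality of $w$. By the claim, the map $R^2\to\OO_2$ given by $z$ and $W_1$ is injective and its cokernel is torsion free, hence flat. So the map remains injective after tensoring with $R'$, and \eqref{eq:rel} gives $s_1=s_2=0$.
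\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Comparison with the filtration of $H^1(X,\mu_{p^n})$}\label{sec:compare}

We keep the setting of \S\ref{sec:setup}. In this section we also assume, as in \cite{T1}, that $\pi$ lies in the Jacobson radical of $A$ and that $\Pic(X_K)$ has no $p^2$-torsion. Kummer theory then allows us to take $z\in B_K^*$. With $v(z)=0$, \eqref{eq:intersect} gives $z\in B^*$.

Let $(A',B',y)$ be one of the triples
\[
(A,B_1,z^p),\qquad(B_1,B,z),\qquad(A,B,z),
\]
and let $p^n$ be the degree of $B'$ over $A'$. Consider the largest $i\le v(\zeta_n-1)$ such that the $\mu_{p^n}$-torsor $\Sp B'_K\to\Sp A'_K$ extends to a $G_{\pi^i,n}$-torsor over $A'$. For the three triples we denote it by $\tg_1$, $\tg_2$ and $\tilde\jmath$ respectively. These are the invariants given by the filtration in \cite[\S6.1]{T1}.

\begin{lem}\label{lem:filtration}
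Let $0\le i\le v(\zeta_n-1)$. The torsor extends to a $G_{\pi^i,n}$-torsor if and only if $y\in A'+\pi^iB'$. In particular $\tg_1\le\gamma_1$, $\tg_2\le\gamma_2$ and $\tilde\jmath\le j$.
\end{lem}

\begin{proof}
Suppose $y\equiv a\bmod\pi^iB'$ with $a\in A'$. If $i=0$ we take $a=1$. If $i>0$, then $a$ is a unit, since $\pi$ lies in the Jacobson radical of $B'$. Put $t=(y/a-1)/\pi^i\in B'$. Then $P_{\pi^i,n}(t)\in B'\cap\Frac(A')=A'$. So $\Sp A'[t]$ is a fiber of the isogeny defined by $P_{\pi^i,n}$, whose kernel is $G_{\pi^i,n}$. It is the required torsor.

Conversely, let $\Sp N$ be an extension of the torsor, and put $\OO=A'_{(\pi)}$. The $A'$-module $N$ is finite projective, so $N\subseteq B'$ and $N=B'_K\cap(N\otimes_{A'}\OO)$ by \eqref{eq:intersect}. Over the local ring $\OO$, the induced $\mu_{p^n}$-torsor has a Kummer generator. This is a unit of $N\otimes_{A'}\OO$ and differs from $y$ by a factor in $\OO^*$. Hence $y\in N$. The coaction sends $y$ to $(1+\pi^iS)y$, so the class of $y$ in $N/\pi^iN$ is invariant. As $\Sp N$ is a torsor, this class comes from $A'$.
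\end{proof}

\begin{prop}\label{prop:compare}
The following conditions are equivalent.
\begin{enumerate}
\item[(i)] $\tg_1=\gamma_1$ and $\tg_2=\gamma_2$; that is, the filtration and the differents give the same integers.
\item[(ii)] $Y$ has the equations used in \cite[\S6.1]{T1}: we have $B_1=A[T_1]$ and $B=B_1[T_2]$, where
\[
z^p=g(1+\pi^{\tg_1}T_1),\qquad z=H(1+\pi^{\tg_2}T_2)
\]
for some $g\in A^*$ and $H\in B_1^*$.
\end{enumerate}
If they hold, then the degeneration type and the element $\alpha_\kappa$ that \cite{T1} derives from these equations are those of \S\ref{sec:setup}. So Theorem \ref{thm:main} gives \cite[Theorem 6.2.1]{T1}.
\end{prop}

\begin{proof}
Consider one of the two steps of degree $p$, with invariants $\tg\le\gamma$ and local rings $\OO\subset\OO'$. Take $a\in A'^*$ such that $t=(y/a-1)/\pi^{\tg}$ lies in $B'$; such an $a$ exists by Lemma \ref{lem:filtration} and its proof. The ring $A'[t]$ is free over $A'$ with basis $1,t,\dots,t^{p-1}$, and its generic fiber is $B'_K$. If $\tg=\gamma$, then Lemma \ref{lem:basis} and \eqref{eq:intersect} give
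\[
A'[t]=B'_K\cap\OO[t]=B'_K\cap\OO'=B'.
\]
Conversely, if $A'[t]=B'$, then the residue of $t$ is not in the residue field of $\OO$, so $\gamma=\tg$. This proves the equivalence.

Under (ii), the elements $g$, $H$, $T=T_1$ and $U=HT_2$ form a choice of \eqref{eq:gen}. The congruence $(\triangle)_m$ is read in $B_1$ in \cite{T1}, and by \eqref{eq:intersect} it may equally be read in $\OO_1$. So $\kappa$ and $\alpha_\kappa$ are the same. Finally, the coefficient $a_0$ in \eqref{eq:j} now lies in $A$, so $z\in A+\pi^jB$. By Lemma \ref{lem:filtration}, $\tilde\jmath=j$.
\end{proof}

The torsor criterion of \cite[Corollary 6.2.7]{T1} follows from the same formulas.

\begin{cor}
Assume the conditions of Proposition \ref{prop:compare}. Then $Y\to X$ is a torsor under a finite flat model of $G_K$, extending the given torsor, if and only if $\kappa=\gamma_1$.
\end{cor}

\begin{proof}
Such a model is an effective model, so it must be $\clG$. Choose \eqref{eq:gen} as in the previous proof. Then $(T^aU^b)$ is a basis of $B$ over $A$, and $Q\in C_1\otimes B$. Consider the $B$-linear map $B\otimes_AB\to C\otimes B$ induced by $\varrho$. By \eqref{eq:T} and \eqref{eq:U}, its matrix in the bases $(T^aU^b)$ and $(S_1^aS_2^b)$, ordered first by $b$ and then by $a$, is triangular with diagonal entries $(\theta x)^az^b$. It is invertible exactly when $\theta=1$.
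\end{proof}

In \cite[\S5]{T1} the conditions of Proposition \ref{prop:compare} are asserted to hold always. The argument there infers that $A'_k[V]/(V^p-f)$ is reduced from the fact that $f$ is not a $p$-th power in $A'_k$. For this one needs $f$ not to be a $p$-th power in $\Frac(A'_k)$, which can be a stronger condition when $A'_k$ is not normal. The problem arises for $A'=B_1$ even when $A$ is regular.

\begin{ex}\label{ex:counter}
Suppose $p>2$ and $v(p)>p^2$. Let $A=R[Z]_{(\pi,Z)}$. This regular local ring is a submodule of $R[[Z]]$, hence semireflexive, and it satisfies all the hypotheses of \cite[Theorem 6.2.1]{T1}. Consider the torsor given by
\[
z^{p^2}=(1+Z)^p\,(1+\pi^{p^2}Z^{p+1}).
\]
Let $\OO$ be the integral closure of $\OO_0$ in $\Frac(A)(z)$. Define $T$ by $z^p=(1+Z)(1+\pi^pT)$, and put $t=T/Z$. Then $P_{\pi^p,1}(T)=Z^{p+1}$, so $T$ is integral over $A$ and $t\in\OO$. Since $v(p)>p^2$, modulo $\pi^{p+1}\OO$ we have
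\[
t^p\equiv Z,\qquad(z-1-t)^p\equiv z^p-1-Z=\pi^p(1+Z)T .
\]
Hence $U=(z-1-t)/\pi$ lies in $\OO$, and $U^{p^2}\equiv(1+Z)^pZ^{p+1}\bmod\pi$. The right side is not a $p$-th power in $k(Z)$, so the residue of $U$ has degree $p^2$ over $k(Z)$. It follows that the torsor is connected and that $\OO$ is a discrete valuation ring with uniformizer $\pi$. Every height one prime of the normal ring $B$ containing $\pi$ lies over $\pi A$, so $\pi B=\pi\OO\cap B$. Thus $Y_k$ is integral.

The residues of $T$ and $U$ have degrees $p$ and $p^2$ over $k(Z)$. So $\gamma_1=p$ and $\gamma_2=1$, and we can take $H=1+T/Z$. The residue of $DH/H=1/(Z+T)$ is not in $k$, so $w=0$ and $\kappa=p+1$. By Theorem \ref{thm:main}, the effective model is $\clE^{(\pi^{p+1},\pi;1,1)}$.

On the other hand, $\tg_1=p$ and $B_1=A[T]$. The residue $1+T/Z$ of $z$ does not belong to $(B_1)_k=\bigoplus_{i<p}A_kT^i$, so $\tg_2=0$ by Lemma \ref{lem:filtration}. With $\tg_2$ in place of $\gamma_2$, the congruence $(\triangle)_m$ is vacuous and the formula would give $\clE^{(\pi^p,1;1,1)}$. In this group scheme the closure of $\langle\sigma^p\rangle$ is $\mu_p$. In the effective model it is $G_{\pi,1}$, whose special fiber is $\alpha_p$. So the two group schemes are not isomorphic.
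\end{ex}

\end{document}
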